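\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CH}{\mathbb{CH}^{2}_1}
\newcommand{\CHn}{\mathbb{CH}^{n}_k}
\newcommand{\SU}{{\rm SU}_{2,1}}
\newcommand{\SO}{{\rm SO}_{1,1}}
\newcommand{\f}{\mathfrak f}
\newcommand{\I}{\mathrm I}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\operatorname{id}}
\newcommand{\di}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mat}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
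\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\mathrm d}

\begin{document}
\title{Harmonic Gauss maps of timelike surfaces in the indefinite
complex hyperbolic two-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
By a theorem of Dorfmeister and Kobayashi, a timelike Lagrangian surface
in $\CH$ is minimal exactly when its Gauss map into $\SU/\SO$ is primitive.

We remove the Lagrangian hypothesis and replace primitivity by ordinary
harmonicity. For every invariant metric on $\SU/\SO$ we determine all
timelike surfaces with a harmonic Gauss map. They are always Lagrangian.
For the canonical Gauss map and a metric of Killing type they are the
Lagrangian surfaces with parallel mean curvature, and for an explicit
open dense set of the metrics for which this map can be harmonic
they are the minimal Lagrangian surfaces.

Moreover, we extend the theorem to Lagrangian submanifolds of any
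dimension and signature, and we show by examples that harmonicity no
longer forces the Lagrangian condition in dimensions greater than two.
\end{abstract}
\maketitle

\section*{Introduction}
The theorem of Ruh and Vilms \cite{RV} says that a submanifold of
Euclidean space has parallel mean curvature if and only if its Gauss map
is harmonic. Analogues are known for several classes of surfaces attached
to the affine Kac-Moody algebra of type $A_2^{(2)}$, see \cite{DFKW} for
a survey of these classes. McIntosh \cite{McIn} described minimal
Lagrangian surfaces in $\mathbb{CP}^2$ by primitive maps into a
$6$-symmetric space. Dorfmeister and Kobayashi \cite{DK} attached to a
timelike Lagrangian surface in the indefinite complex hyperbolic
two-space $\CH$ a normalized Gauss map into the quasi $6$-symmetric space
$\SU/\SO$. Their main theorem states that the surface is minimal if and
only if this map is Lorentz primitive harmonic. Theorems of the same kind
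were obtained for definite surfaces, not assumed to be Lagrangian, in
$\mathbb{CP}^2$ by Dorfmeister, Kobayashi and Ma \cite{DKM}, and in the
para-complex projective plane by Dorfmeister, Hildebrand and Kobayashi
\cite{DHK}.

In all these results the map into the (quasi) $6$-symmetric space is
required to be \emph{primitive}. This is a pointwise condition on its
first derivative. It implies harmonicity, in fact for many invariant
metrics at once \cite{Black}, but it is much stronger than the second
order equation considered by Ruh and Vilms. Ordinary harmonicity is
treated in \cite{DKM} for a different target, the symmetric space
${\rm SU}_3/{\rm SO}_3$, where it leads to minimal Lagrangian and flat
homogeneous surfaces.

In this paper we prove the theorem of \cite{DK} with neither primitivity
nor the Lagrangian hypothesis. An arbitrary timelike surface $f$ in $\CH$
has Gauss maps $g_\phi$ into $\SU/\SO$, one for each real function
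$\phi$. We call $g_0$ the canonical one; for Lagrangian $f$ the maps of
\cite{DK} are also among the $g_\phi$. The invariant metrics of the target
depend on six real parameters. Our main result, Theorem \ref{thm:main},
decides for every $f$, every $\phi$ and every invariant metric whether
$g_\phi$ is harmonic. It has the following consequences.
\begin{enumerate}
\item If some Gauss map of $f$ is harmonic for some invariant metric,
then $f$ is Lagrangian.
\item $f$ is minimal Lagrangian if and only if $g_0$ is harmonic for one
metric from an explicit set, and this set cannot be enlarged. It contains
all metrics obtained from the Killing metric by a non-trivial rescaling
of one direction (Theorem \ref{thm:RV}).
\item For the Killing metric itself, $g_0$ is harmonic if and only if $f$
is Lagrangian with parallel mean curvature, if and only if a natural
family of connections is flat (Theorem \ref{thm:flat}).
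\item For Lagrangian $f$, the word ``primitive'' can be deleted from the
theorem of \cite{DK}, except for one explicit family of metrics. For
these, harmonicity characterizes the surfaces with conformal Maslov form
(Corollary \ref{cor:normalized}).
\end{enumerate}
In the last section we show that the main theorem also holds for surfaces
without complex points in $\mathbb{CP}^2$ and $\mathbb{CH}^2$, and we
extend it to Lagrangian immersions of any dimension $n$ and any signature.
Statement (1), on the other hand, is false for every $n\geq3$. The
counterexamples are orbits of two-step nilpotent groups, and for timelike
immersions with $n\geq4$ they exist even for the Killing metric. What
remains true in all dimensions is that harmonicity of $g_0$ for two
suitable metrics characterizes minimal Lagrangian immersions. We do not
know whether the Killing metric admits a counterexample when $n=3$, or
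in definite signature.

Several phenomena met here have known counterparts. The dependence of
harmonicity on the size of the fibres of the target occurs for Gauss maps
into Grassmann bundles \cite{JR}, and Hulett \cite{Hulett} studied
harmonic Gauss maps of surfaces in $S^4$ for the normal metric, together
with associated families. Conformal Maslov forms are related to harmonic
twistor lifts in $\mathbb{CP}^2$ \cite{CU} and to partially harmonic Gauss
maps in $\C^n$ \cite{RU,Zhang}. The last step in the proof of Theorem
\ref{thm:two} is analogous to the fact that a totally real submanifold
with vanishing Maslov form is minimal Lagrangian if the ambient space is
K\"ahler-Einstein and not Ricci flat \cite[Proposition 5.11]{LP}. None of
these results is used in our proofs.

\section{Timelike surfaces in $\CH$}\label{sc:surfaces}
In this section we set up a moving frame for timelike surfaces which need
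not be Lagrangian. It adapts to Lorentzian signature the frame used in
\cite{DKM}. All maps are smooth. Since our questions are local, domains
are taken to be connected and simply connected.

\subsection{The space $\CH$}
As in \cite{DK}, let $\C^3_2$ be $\C^3$ with the Hermitian form
\[
\langle z,w\rangle=z_1\bar w_2+z_2\bar w_1-z_3\bar w_3,
\]
let $H^5_3=\{z\mid\langle z,z\rangle=-1\}$, and let
$\pi:H^5_3\to\CH=H^5_3/S^1$ be the projection. The tangent space of $\CH$
at $\pi(z)$ is identified with $z^\perp$. The metric is
$\Re\langle\,,\rangle$, the K\"ahler form is $\Omega=\Im\langle\,,\rangle$,
and the complex structure $J$ is multiplication by $i$.

Let $G=\SU$ be the special unitary group of $\C^3_2$, let $T$ be its
diagonal subgroup, and let
$K=\SO=\{\di(k,k^{-1},1)\mid k\in\R^\times\}$. The Lie algebra of $G$ is
$\mathfrak g=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is spanned
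by $E=\di(1,-1,0)$ and $\mathfrak p$ consists of the matrices
\[
\mat{p,q,s,x,y}=
\begin{pmatrix}
\frac{i}{3}s& ip& x\\ iq&\frac{i}{3}s& y\\ \bar y&\bar x&-\frac{2i}{3}s
\end{pmatrix},\qquad p,q,s\in\R,\quad x,y\in\C.
\]
This decomposition is orthogonal for $B(X,Y)=\frac12\tr(XY)$, which is a
multiple of the Killing form.

\subsection{Moving frame}
Let $f:M\to\CH$ be a timelike immersion of a surface, that is, one whose
induced metric $\I$ is Lorentzian. Fix an ordering of the two null
direction fields, and take null coordinates $(u,v)$ compatible with it
such that $\I(\partial_u,\partial_v)>0$. For a lift $\f:M\to H^5_3$ the
horizontal parts of $\f_u$ and $\f_v$ are
\[
\xi=\f_u+\langle\f_u,\f\rangle\f,\qquad\eta=\f_v+\langle\f_v,\f\rangle\f.
\]
They satisfy $\langle\xi,\xi\rangle=\langle\eta,\eta\rangle=0$ and
$\langle\xi,\eta\rangle=e^{\omega+i\theta}$ with real functions $\omega$
and $\theta$, $|\theta|<\pi/2$. Thus $\I=2e^\omega\cos\theta\,\d u\d v$,
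and $f$ is Lagrangian if and only if $\theta\equiv0$. Given any function
$\phi:M\to\R$, put
\begin{equation}\label{eq:frame}
x=e^{(\omega+i\theta)/2+i\phi},\qquad y=e^{(\omega-i\theta)/2+i\phi},
\qquad F=\left(x^{-1}\xi,\;y^{-1}\eta,\;\f\right).
\end{equation}
Since $x\bar y=\langle\xi,\eta\rangle$, the matrix $F$ is unitary.
Multiplying $\f$ by a function with values in $S^1$ multiplies $F$ by the
same function. We choose the lift for which $\det F=1$; it is unique up to
a cube root of unity. A change of null coordinates multiplies $F$ on the
right by a map into $K$.

\begin{Lemma}\label{lem:MC}
We have $F^{-1}\d F=U\d u+V\d v$ with
\begin{equation}\label{eq:UV}
U=\begin{pmatrix}
\kappa+\frac i3s&i\mu&x\\ iq&-\kappa+\frac i3s&0\\ 0&\bar x&-\frac{2i}3s
\end{pmatrix},\quad
V=\begin{pmatrix}
\kappa'+\frac i3t&ir&0\\ i\nu&-\kappa'+\frac i3t&y\\ \bar y&0&-\frac{2i}3t
\end{pmatrix}
\end{equation}
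and real functions $\kappa,\kappa',\mu,\nu,q,r,s,t$. The Maurer-Cartan
equation is equivalent to
\begin{gather}
x_v+\kappa'x=i(\mu y-tx),\qquad y_u-\kappa y=i(\nu x-sy),\label{eq:MC1}\\
s_v-t_u=3\Im(x\bar y),\label{eq:MC2}\\
r_u+2\kappa r=\mu_v+2\kappa'\mu,\qquad
q_v-2\kappa'q=\nu_u-2\kappa\nu,\label{eq:MC3}\\
\kappa_v-\kappa'_u=\Re(x\bar y)+qr-\mu\nu.\label{eq:MC4}
\end{gather}
\end{Lemma}
\begin{proof}
By \eqref{eq:frame} the last columns of $U$ and $V$ begin with $(x,0)$ and
$(0,y)$. As $U,V\in\mathfrak g$, this gives \eqref{eq:UV}. The equations
are, in the order listed, the entries $(1,3)$, $(2,3)$, $(3,3)$, $(1,2)$,
$(2,1)$ and the real part of the entry $(1,1)$ of $V_u-U_v+[U,V]=0$. These
entries determine an element of $\mathfrak g$.
\end{proof}

\subsection{The mean curvature}
With respect to the first two columns $F_1,F_2$ of $F$, the covariant
derivative of $f^*T\CH$ in the direction $\partial_v$ is $\partial_v$ plus
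the upper left $2\times2$ block of $V-V_{33}\id$. By \eqref{eq:MC1} the
covariant derivative of $f_u$ is therefore $i(\mu yF_1+\nu xF_2)$, and the
mean curvature vector is
\begin{equation}\label{eq:H}
H=\frac{i}{e^\omega\cos\theta}\,(\mu yF_1+\nu xF_2).
\end{equation}
In particular, $f$ is minimal if and only if $\mu=\nu=0$.

Assume now that $f$ is Lagrangian, so that $x=y=e^{\omega/2+i\phi}$, and put
\[
\beta=\nu\,\d u+\mu\,\d v,\qquad\sigma=s\,\d u+t\,\d v.
\]
Then \eqref{eq:H} reads $H=J\beta^\sharp$. Thus $\beta$ does not depend on
$\phi$, and $i\beta$ is the mean curvature $1$-form $L$ of \cite{DK}. The
equations \eqref{eq:MC1} become
\begin{equation}\label{eq:Lag}
\kappa=\frac{\omega_u}2,\qquad\kappa'=-\frac{\omega_v}2,\qquad
\sigma=\beta-\d\phi,
\end{equation}
and $\beta$ is closed by \eqref{eq:MC2}. For the Levi-Civita connection
$\nabla$ of $\I$ we have
\begin{equation}\label{eq:nablabeta}
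(\nabla\beta)(\partial_u,\partial_u)=\nu_u-2\kappa\nu,\qquad
(\nabla\beta)(\partial_v,\partial_v)=\mu_v+2\kappa'\mu.
\end{equation}
Since $J$ is parallel, $f$ has parallel mean curvature if and only if
$\nabla\beta=0$. Following \cite{RU}, we say that $f$ has
\emph{conformal Maslov form} if $\nabla\beta$ is at each point a multiple
of $\I$, that is, if both expressions in \eqref{eq:nablabeta} vanish.

\section{Gauss maps and invariant metrics}
In this section we define the Gauss maps, list the invariant metrics of
their target, and write down the harmonic map equation.

\subsection{Gauss maps}
\begin{Definition}
The map $g_\phi=FK:M\to G/K$ is the \emph{Gauss map of $f$ with phase}
$\phi$, and $g_0$ is the \emph{canonical Gauss map}. The map
$\mathcal G=FT:M\to G/T$ is the \emph{flag Gauss map}. If $f$ is Lagrangian
and $\d\phi=\beta$, then $g_\phi$ is called a \emph{normalized Gauss map}.
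\end{Definition}

These maps do not depend on the coordinates. The remaining cube root of
unity acts by an isometry of every invariant metric and will be ignored.
The map $\mathcal G$ does not depend on $\phi$, and the $g_\phi$ are its
lifts along the circle bundle $G/K\to G/T$.

\begin{Remark}\label{rm:DK}
If $\d\phi=\beta$, then $\sigma=0$, so the lift $\f$ is horizontal and $F$
is the normalized frame of \cite{DK}, whose function $\mathcal L$ is
$i\phi$. Hence our normalized Gauss maps are the ones of that paper. By
the description of the eigenspaces given there, $g_\phi$ is
\emph{Lorentz primitive harmonic} precisely if
\begin{equation}\label{eq:primitive}
\mu=\nu=s=t=0,\qquad x,y\in\R.
\end{equation}
For a minimal Lagrangian surface the constant of integration is to be
chosen accordingly, and the choice $\mathcal L=0$ gives $g_0$.
\end{Remark}

\subsection{Invariant metrics}
The element $\di(k,k^{-1},1)$ of $K$ maps $\mat{p,q,s,x,y}$ to
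$\mat{k^2p,k^{-2}q,s,kx,k^{-1}y}$. So the invariant quadratic forms on
$\mathfrak p$ are spanned by $pq$, $s^2$ and the real and imaginary parts
of $x\bar y$ and $\bar x\bar y$. On the other hand,
$B(X,X)=-pq-\frac13s^2+2\Re(x\bar y)$ for $X=\mat{p,q,s,x,y}$. Therefore
the $G$-invariant pseudo-Riemannian metrics on $G/K$ are exactly those
given by $B(\Lambda\,\cdot\,,\cdot)$ with
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\Lambda\mat{p,q,s,x,y}=\mat{ap,aq,bs,\tilde x,\tilde y},\\
\tilde x=(c+i\gamma)x+\delta\bar x,\qquad
\tilde y=(c-i\gamma)y+\delta\bar y,
\end{gathered}
\end{equation}
where $a,b,c,\gamma\in\R$ and $\delta\in\C$ satisfy $ab\neq0$ and
$c^2+\gamma^2\neq|\delta|^2$. We extend $\Lambda$ by zero on $\mathfrak k$
and put
\[
\delta_\phi=\delta e^{-2i\phi},\qquad\rho=2(c+\delta)-a-b.
\]

\begin{Definition}
The metric with $a=b=c=1$ and $\gamma=\delta=0$ is the
\emph{Killing metric}. A metric is \emph{exceptional} if $\delta=0$ and
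$a=2c$.
\end{Definition}

\subsection{The harmonic map equation}
A map is \emph{harmonic} if it is critical for the energy under compactly
supported variations. The domain always carries the induced metric $\I$.
We recall the standard form of the equation in the generality needed
later.

\begin{Lemma}\label{lem:harmonic}
Let $G/K$ be a homogeneous space with
$\mathfrak g=\mathfrak k\oplus\mathfrak p$ orthogonal for a non-degenerate
invariant form $B$. Give it an invariant metric $B(\Lambda\,\cdot\,,\cdot)$,
with $\Lambda$ extended by zero on $\mathfrak k$. Let $F:M\to G$ and
$\alpha=F^{-1}\d F$. Then $FK$ is harmonic if and only if
\begin{equation}\label{eq:harmonic}
\dv(\Lambda\alpha)+\sum_l\varepsilon_l\,[\alpha(e_l),\Lambda\alpha(e_l)]=0,
\end{equation}
where $(e_l)$ is an orthonormal frame and $\varepsilon_l=\I(e_l,e_l)$. The
left-hand side always takes values in $\mathfrak p$.
\end{Lemma}
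\begin{proof}
The energy is $\frac12\int\sum_l\varepsilon_lB(\Lambda\alpha(e_l),\alpha(e_l))$.
Vary $F$ in the direction $F\zeta$, where $\zeta:M\to\mathfrak g$ has
compact support. Then $\alpha$ varies by $\d\zeta+[\alpha,\zeta]$. By the
invariance of $B$ and an integration by parts, the first variation is
minus the integral of the $B$-product of $\zeta$ with the left-hand side
of \eqref{eq:harmonic}. If $\zeta$ has values in $\mathfrak k$, then $FK$
does not move, which proves the last claim.
\end{proof}

\begin{Proposition}\label{prp:equations}
The Gauss map $g_\phi$ of a timelike immersion is harmonic for the metric
\eqref{eq:Lambda} if and only if
\begin{gather}
(2c-a)\mu y=t(bx-2\delta\bar x),\qquad
(2c-a)\nu x=s(by-2\delta\bar y),\label{eq:h1}\\
b(s_v+t_u)=6\Im(\delta\bar x\bar y),\label{eq:h2}\\
\mu_v+2\kappa'\mu=0,\qquad\nu_u-2\kappa\nu=0.\label{eq:h3}
\end{gather}
\end{Proposition}
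\begin{proof}
In null coordinates, \eqref{eq:harmonic} is the vanishing of
\[
\T=(\Lambda U)_v+(\Lambda V)_u+[V,\Lambda U]+[U,\Lambda V]\in\mathfrak p,
\]
where $\Lambda U=\mat{a\mu,aq,bs,\tilde x,0}$ and
$\Lambda V=\mat{ar,a\nu,bt,0,\tilde y}$. Multiplying out the matrices gives
\begin{align*}
\T_{13}&=\tilde x_v+(\kappa'+it)\tilde x+i\mu(\tilde y-ay)-ibtx,\\
\T_{23}&=\tilde y_u-(\kappa-is)\tilde y+i\nu(\tilde x-ax)-ibsy,\\
\T_{33}&=-\tfrac{2i}3b(s_v+t_u)+2i\Im(\tilde x\bar y+\bar x\tilde y),\\
\T_{12}&=ia(\mu_v+2\kappa'\mu+r_u+2\kappa r),\\
\T_{21}&=ia(\nu_u-2\kappa\nu+q_v-2\kappa'q).
\end{align*}
By \eqref{eq:MC1} and its conjugate,
\begin{align*}
\tilde x_v+\kappa'\tilde x&=i(c+i\gamma)(\mu y-tx)-i\delta(\mu\bar y-t\bar x),\\
\tilde y_u-\kappa\tilde y&=i(c-i\gamma)(\nu x-sy)-i\delta(\nu\bar x-s\bar y).
\end{align*}
Inserting these we obtain
\[
\T_{13}=i\{(2c-a)\mu y-t(bx-2\delta\bar x)\},\qquad
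\T_{23}=i\{(2c-a)\nu x-s(by-2\delta\bar y)\}.
\]
Moreover $\Im(\tilde x\bar y+\bar x\tilde y)=2\Im(\delta\bar x\bar y)$, so
$\T_{33}=0$ is \eqref{eq:h2}. Finally, by \eqref{eq:MC3} and $a\neq0$, the
equations $\T_{12}=\T_{21}=0$ are \eqref{eq:h3}.
\end{proof}

\section{Characterization of the surfaces with harmonic Gauss maps}
In this section we solve the equations of Proposition
\ref{prp:equations} and deduce the Ruh-Vilms type theorems.

\subsection{The main theorem}
\begin{Theorem}\label{thm:main}
Let $f:M\to\CH$ be any timelike immersion of a surface, let $\phi$ be any
real function on $M$, and give $G/K$ any invariant metric. Then $g_\phi$
is harmonic if and only if the following three conditions hold$:$
\begin{enumerate}
\item $f$ is Lagrangian.
\item $\delta_\phi$ is real, and
$(2c-a)\beta=(b-2\delta_\phi)(\beta-\d\phi)$.
\item $f$ has parallel mean curvature if the metric is not exceptional,
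and conformal Maslov form if it is exceptional.
\end{enumerate}
\end{Theorem}
\begin{proof}
\emph{Step 1.} Suppose that $g_\phi$ is harmonic, and put
\[
N=\Im(x\bar y)=e^\omega\sin\theta,\qquad
D=\Im(\delta\bar x\bar y)=e^\omega\Im\delta_\phi.
\]
Multiply the two equations \eqref{eq:h1} by $\bar y$ and $\bar x$
respectively. The left-hand sides become real, so the imaginary parts give
\begin{equation}\label{eq:key1}
t\,(bN-2D)=0,\qquad s\,(bN+2D)=0.
\end{equation}
On the other hand, solving \eqref{eq:MC2} and \eqref{eq:h2} for $t_u$ and
$s_v$ gives
\begin{equation}\label{eq:key2}
2b\,t_u=-3(bN-2D),\qquad 2b\,s_v=3(bN+2D).
\end{equation}
Since $b\neq0$, we conclude that $t\,t_u=0$ and $s\,s_v=0$ everywhere. If
$t_u$ were non-zero at a point, then $t$ would vanish in a neighbourhood
of that point, which is absurd. Hence $t_u\equiv0$, and likewise
$s_v\equiv0$. Now \eqref{eq:key2} yields $N=D=0$. Thus $f$ is Lagrangian
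and $\delta_\phi$ is real.

\emph{Step 2.} It remains to consider Lagrangian $f$ with $\delta_\phi$
real. Then $x=y$ and $\delta\bar x/x=\delta_\phi$. By \eqref{eq:Lag} and
\eqref{eq:nablabeta}, the equations \eqref{eq:h1}--\eqref{eq:h3} say that
\[
(2c-a)\beta=(b-2\delta_\phi)\sigma,\qquad\dv\sigma=0,\qquad
\text{$f$ has conformal Maslov form}.
\]
The first of these is the equation in (2); assume that it holds. If
$\delta\neq0$, then $\phi$ is constant because $\delta_\phi$ is real, and
so $\sigma=\beta$. If $\delta=0$, then $\sigma=b^{-1}(2c-a)\beta$. Thus
for an exceptional metric $\sigma=0$, and the second condition is void.
For any other metric $\sigma$ is a non-zero constant multiple of $\beta$,
and the second condition is $\dv\beta=0$. Together with the third one it
is equivalent to $\nabla\beta=0$.
\end{proof}

\subsection{Ruh-Vilms type theorems}
\begin{Theorem}\label{thm:RV}
For any timelike immersion $f:M\to\CH$ of a surface the following
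statements are equivalent$:$
\begin{enumerate}
\item $f$ is minimal and Lagrangian.
\item $g_0$ is Lorentz primitive harmonic.
\item $g_0$ is harmonic for all invariant metrics with $\delta\in\R$.
\item $g_0$ is harmonic for one invariant metric with $\delta\in\R$ and
$\rho\neq0$.
\end{enumerate}
If $\delta\in\R$ and $\rho=0$, then $g_0$ is harmonic if and only if $f$
is Lagrangian with parallel mean curvature. If $\delta\notin\R$, then
$g_0$ is never harmonic.
\end{Theorem}
\begin{proof}
For $\phi=0$ the functions $x,y$ are real exactly if $f$ is Lagrangian,
and then $\sigma=\beta$. So (1) is equivalent to \eqref{eq:primitive},
that is, to (2). Condition (2) of Theorem \ref{thm:main} with $\phi=0$
says that $\delta\in\R$ and $\rho\beta=0$. Since exceptional metrics have
$\rho=-b\neq0$, all remaining claims follow from that theorem.
\end{proof}

For instance, (4) applies to the metrics with $a=c=1$, $\gamma=\delta=0$
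and $b\neq1$. They arise from the Killing metric by rescaling the fibres
of $G/K\to G/T$.

\begin{Corollary}\label{cor:normalized}
Let $f$ be a timelike Lagrangian immersion and $g_\phi$ a normalized Gauss
map. For a metric which is not exceptional, $g_\phi$ is harmonic if and
only if $f$ is minimal and the constant $\delta_\phi$ is real. For an
exceptional metric, $g_\phi$ is harmonic if and only if $f$ has conformal
Maslov form.
\end{Corollary}
\begin{proof}
With $\d\phi=\beta$, condition (2) of Theorem \ref{thm:main} says that
$\delta_\phi$ is real and $(2c-a)\beta=0$. This is void for an exceptional
metric. Otherwise either $a\neq2c$, or $\delta\neq0$ and $\phi$ is
constant. In both cases $\beta=0$.
\end{proof}

Minimality alone is detected by the flag Gauss map. The circle
$\di(e^{i\psi},e^{i\psi},e^{-2i\psi})$ in $T$ fixes $p,q$ and multiplies
$x,y$ by $e^{3i\psi}$. Hence the invariant metrics on $G/T$ are given by
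\eqref{eq:Lambda} with $b=\delta=0$, $a\neq0$ and $(c,\gamma)\neq(0,0)$.

\begin{Corollary}
Give $G/T$ an invariant metric with $a\neq2c$. Then a timelike surface in
$\CH$ is minimal if and only if its flag Gauss map is harmonic.
\end{Corollary}
\begin{proof}
Apply Lemma \ref{lem:harmonic} to $G/T$. The computation of $\T$ in
Proposition \ref{prp:equations} is valid for $b=\delta=0$, and
\eqref{eq:h1}--\eqref{eq:h3} reduce to $\mu=\nu=0$.
\end{proof}

\subsection{A family of flat connections}
Split $U=U_{\mathfrak k}+U_{\mathfrak p}$ and
$V=V_{\mathfrak k}+V_{\mathfrak p}$, and put
\[
\alpha^\lambda=(U_{\mathfrak k}+\lambda^{-1}U_{\mathfrak p})\,\d u+
(V_{\mathfrak k}+\lambda V_{\mathfrak p})\,\d v,\qquad\lambda\in\C^\times.
\]
For minimal Lagrangian $f$ and $\phi=0$ this is the family of \cite{DK}.
For non-minimal surfaces the entries $\mu$ and $\nu$ carry different
powers of $\lambda$ here.

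\begin{Theorem}\label{thm:flat}
For any timelike immersion $f$ and any phase $\phi$ the following
statements are equivalent$:$
\begin{enumerate}
\item $f$ is Lagrangian with parallel mean curvature, and $\phi$ is constant.
\item $g_\phi$ is harmonic for the Killing metric.
\item $\d+\alpha^\lambda$ is flat for all $\lambda\in\C^\times$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The equivalence of (1) and (2) is a special case of Theorem
\ref{thm:main}. Put
$Y=(U_{\mathfrak p})_v+[V_{\mathfrak k},U_{\mathfrak p}]$ and
$Y'=(V_{\mathfrak p})_u+[U_{\mathfrak k},V_{\mathfrak p}]$. The curvature of
$\d+\alpha^\lambda$ vanishes at $\lambda=1$, so it equals
$\{(\lambda-1)Y'-(\lambda^{-1}-1)Y\}\,\d u\wedge\d v$. Thus (3) means
$Y=Y'=0$. For the Killing metric $\T=Y+Y'$, so (3) implies (2).
Conversely, (1) gives $x=y$, $s=\nu$, $t=\mu$ and $\nabla\beta=0$. Then
\[
Y=\mat{\mu_v+2\kappa'\mu,\;q_v-2\kappa'q,\;s_v,\;x_v+\kappa'x,\;0}
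\]
vanishes by \eqref{eq:MC1}, \eqref{eq:MC3} and \eqref{eq:nablabeta}, and
$Y'=-Y$ by (2).
\end{proof}

\subsection{The non-minimal surfaces}
We now show that the exclusions in Theorem \ref{thm:RV} and Corollary
\ref{cor:normalized} are necessary. Any solution of
\eqref{eq:MC1}--\eqref{eq:MC4} with $x,y$ as in \eqref{eq:frame}
integrates to a map $F$ into $G$, and the last column of $F$ projects to a
timelike immersion with these data.

\begin{Proposition}
The non-minimal timelike Lagrangian surfaces with parallel mean curvature
are flat. Locally they are exactly the surfaces given by \eqref{eq:UV} with
$x=y=1$, $\kappa=\kappa'=0$, constants $(t,s)=(\mu,\nu)\neq(0,0)$, and
functions $q(u)$, $r(v)$ such that
\[
q(u)\,r(v)=\mu\nu-1.
\]
\end{Proposition}
\begin{proof}
A surface with a non-zero parallel $1$-form is flat. Choose $\phi=0$ and
null coordinates on a rectangle with $\omega=0$. Then $\mu$ and $\nu$ are
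constant, and \eqref{eq:MC1}--\eqref{eq:MC4} reduce to the stated
conditions. The converse follows from the same equations.
\end{proof}

If $\mu\nu\neq1$, then $q$ and $r$ are constant, and the surface is part of
an orbit of an abelian subgroup of $G$. If $\mu\nu=1$, that is,
$\langle H,H\rangle=2$, then one of $q,r$ vanishes and the other is an
arbitrary function of one variable.

\begin{Example}[Conformal Maslov form]
Let $\omega=\omega(u+v)$ be a non-constant solution of
$\omega''=e^\omega-e^{2\omega}$. Put $\theta=\phi=0$, $q=r=0$ and
$\mu=\nu=s=t=e^\omega$, and define $\kappa,\kappa'$ by \eqref{eq:Lag}.
Then \eqref{eq:MC1}--\eqref{eq:MC4} hold and both expressions in
\eqref{eq:nablabeta} vanish, while $\mu_u\not\equiv0$. So this Lagrangian
surface does not have parallel mean curvature, but its normalized Gauss
maps are harmonic for all exceptional metrics.
\end{Example}

\section{Arbitrary dimension and signature}
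In this section we determine which parts of the main theorem depend on the
signature and on the dimension.

\subsection{Gauss maps and invariant metrics}
Let $n\geq2$, and let $(\,,)$ be a non-degenerate symmetric form of index
$k$ on $\R^n$, extended bilinearly to $\C^n$. Fix an orthonormal basis
$e_1,\dots,e_n$, and write $\varepsilon_l=(e_l,e_l)$ and $w^\flat=(w,\cdot)$.
On $\C^{n+1}=\C^n\oplus\C e_{n+1}$ consider the Hermitian form which is
$(z,\bar w)$ on $\C^n$ and for which $e_{n+1}$ is orthogonal to $\C^n$ with
$\langle e_{n+1},e_{n+1}\rangle=-1$. Let $\CHn$ be the space of negative
lines. Thus $\mathbb{CH}^n_0=\mathbb{CH}^n$, while $\mathbb{CH}^n_n$ is
$\mathbb{CP}^n$ with the sign of the metric reversed.

From now on $G$ is the special unitary group of $\C^{n+1}$ and $K\subset G$
is the special orthogonal group of $\R^n$. The $B$-orthogonal complement
$\mathfrak p$ of $\mathfrak k$ consists of the matrices
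\[
\mat{S,s,w}=\begin{pmatrix}
iS+\frac{i}{n+1}s\id&w\\ \bar w^\flat&-\frac{in}{n+1}s\end{pmatrix},
\]
where $S$ is real, self-adjoint and trace-free, $s\in\R$ and $w\in\C^n$.
The invariant metrics on $G/K$ are given by the invertible maps
\[
\Lambda\mat{S,s,w}=\mat{aS,bs,\tilde w},\qquad
\tilde w=cw+\delta\bar w+i\gamma jw,
\]
with $a,b,c,\gamma\in\R$ and $\delta\in\C$. Here $j=0$ for $n\geq3$, and
for $n=2$ the matrix $j$ is a generator of $\mathfrak k$. Indeed, for
$n\geq3$ the modules $\{S\}$, $\R$ and $\R^n$ are absolutely irreducible
and inequivalent, so Schur's lemma applies. For $n=2$ they have no common
weights, and the first and the last have commutant $\R\oplus\R j$ with $j$
acting skew-adjointly. We keep the notation $\delta_\phi$, put
\[
\rho=n(c+\delta)-(n-1)a-b,
\]
and call a metric \emph{exceptional} if $\delta=0$ and $(n-1)a=nc$. The
Killing metric, $\Lambda=\id$ on $\mathfrak p$, has $\rho=0$.

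Let $f:M^n\to\CHn$ be an immersion with non-degenerate induced metric $\I$.
Let $\xi$ be the horizontal part of the differential of a lift $\f$,
extended complex linearly. Define an endomorphism $h$ of $TM\otimes\C$ by
$\langle\xi(X),\xi(Y)\rangle=\I(hX,\bar Y)$. Then $h-\id$ is $i$ times a
real skew-adjoint endomorphism, and $f$ is Lagrangian if and only if
$h=\id$.

We call $f$ \emph{admissible} if $h$ has no eigenvalue in $(-\infty,0]$.
This includes Lagrangian immersions, timelike surfaces in $\CH$, and for
$k\in\{0,n\}$ all immersions whose tangent spaces contain no complex line.
The principal square root $h^{1/2}$ is then smooth and self-adjoint for the
Hermitian form $\I(X,\bar Y)$. In particular $\I$ has index $k$, and we
identify $TM$ locally with $\R^n$ by an oriented orthonormal frame. For
$\phi:M\to\R$ the matrix
\[
F=\left(e^{-i\phi}\xi(h^{-1/2}e_1),\dots,e^{-i\phi}\xi(h^{-1/2}e_n),\f\right)
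\]
is unitary. We choose $\f$ so that $\det F=1$ and put $g_\phi=FK$. For
$(n,k)=(2,1)$ this is the previous definition, since $h$ has eigenvalues
$1\pm i\tan\theta$ on $\partial_u$ and $\partial_v$.

Write $F^{-1}\d F=\di(A,0)+\mat{S,\sigma,\vartheta}$, so that
$\vartheta=e^{i\phi}h^{1/2}$. A subscript $l$ denotes the value of a
$1$-form on $e_l$, and $\dv^A$ is the divergence coupled to the connection
$\d+A$. We have
\begin{align*}
[\mat{S,s,0},\mat{0,0,w}]&=\mat{0,0,i(S+s)w},\\
[\mat{0,0,w},\mat{0,0,z}]&=
\di\bigl(w\bar z^\flat-z\bar w^\flat,\;2i\Im(\bar w,z)\bigr),
\end{align*}
and the bracket of two elements $\mat{S,s,0}$ lies in $\mathfrak k$.
Therefore \eqref{eq:harmonic} is the system
\begin{gather}
\dv^A\tilde\vartheta+i\sum_l\varepsilon_l
\bigl\{(S_l+\sigma_l)\tilde\vartheta_l-(aS_l+b\sigma_l)\vartheta_l\bigr\}=0,
\label{eq:n1}\\
nb\dv\sigma=2(n+1)\sum_l\varepsilon_l\Im(\bar\vartheta_l,\tilde\vartheta_l),
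\label{eq:n2}\\
a\dv^AS+\sum_l\varepsilon_l\Im\bigl(\vartheta_l\bar{\tilde\vartheta}_l^\flat
-\tilde\vartheta_l\bar\vartheta_l^\flat\bigr)_0=0,\label{eq:n3}
\end{gather}
where $(\;)_0$ is the trace-free part.

\subsection{Lagrangian immersions}
For a Lagrangian immersion define the $1$-form $\beta$ by
$H=J\beta^\sharp$, where $H$ is the mean of the second fundamental form.

\begin{Theorem}\label{thm:Lagn}
Let $f:M^n\to\CHn$ be a Lagrangian immersion with non-degenerate metric,
and give $G/K$ any invariant metric. Then $\sigma=\beta-\d\phi$, and
$g_\phi$ is harmonic if and only if
\begin{equation}\label{eq:Lagn}
\begin{gathered}
\{nc-(n-1)a+(n-2)\delta_\phi\}\beta=(b-2\delta_\phi)\sigma,\\
b\dv\sigma=2(n+1)\Im\delta_\phi,\qquad n\nabla\beta=(\dv\beta)\,\I.
\end{gathered}
\end{equation}
In particular$:$
\begin{enumerate}
\item $g_0$ is harmonic if and only if $\delta\in\R$, $\nabla\beta=0$ and
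$\rho\beta=0$.
\item Corollary {\rm\ref{cor:normalized}} holds for all $n$ and $k$, a
Gauss map being called normalized if $\d\phi=\beta$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Since $f$ is Lagrangian, it has a horizontal lift $\f_0$. The unitary frame
$F_0=(\d\f_0(e_1),\dots,\d\f_0(e_n),\f_0)$ has a Maurer-Cartan form with
last column $(\id,0)^T$ and upper left block $A+iC$, where $A$ and $C$ are
real. The Maurer-Cartan equation shows that $\d+A$ is the Levi-Civita
connection and that $(C_XY,Z)$ and its covariant derivative are totally
symmetric. The second fundamental form is $JC_XY$, whence $\tr C=n\beta$.
Up to a scalar function, $F$ equals $F_0\di(e^{-i\phi},\dots,e^{-i\phi},1)$.
Therefore
\[
S=C-\beta\id,\qquad\sigma=\beta-\d\phi,\qquad\vartheta=e^{i\phi}\id,
\]
and the symmetries of $C$ and $\nabla C$ give
\[
\sum_l\varepsilon_lS_le_l=(n-1)\beta^\sharp,\qquad
\dv^AS=n\nabla\beta^\sharp-(\dv\beta)\id.
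\]
Suppose first that $\gamma j=0$, so that
$\tilde\vartheta=e^{i\phi}(c+\delta_\phi)\id$. Then
$\dv^A\tilde\vartheta=ie^{i\phi}(c-\delta_\phi)(\beta-\sigma)^\sharp$, and
\eqref{eq:n1} becomes
\[
(c-\delta_\phi)(\beta-\sigma)+(c+\delta_\phi)\{(n-1)\beta+\sigma\}
-(n-1)a\beta-b\sigma=0.
\]
This is the first equation of \eqref{eq:Lagn}. The sum in \eqref{eq:n2} is
$n\Im\delta_\phi$. The sum in \eqref{eq:n3} is the trace-free part of a
multiple of the identity. This gives the other two equations.

For $n=2$ the additional term $i\gamma e^{i\phi}j$ of $\tilde\vartheta$
does not contribute to \eqref{eq:n2} and \eqref{eq:n3}, because $j$ is
skew-adjoint. As $j$ anticommutes with each $S_l$, its contribution to
\eqref{eq:n1} is $\gamma e^{i\phi}j(-\d\phi+\beta-\sigma)^\sharp=0$.

(1) For $\phi=0$ the first equation is $\rho\beta=0$. If
$\delta\notin\R$, then $\rho\neq0$, so $\beta=0$, contradicting the second
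equation. If $\delta\in\R$, the last two equations say that
$\nabla\beta=0$.

(2) For $\sigma=0$ the second equation says that $\delta_\phi$ is real. If
$\delta\neq0$, this makes $\phi$ constant, so $\beta=0$. If $\delta=0$, the
first equation is $\{nc-(n-1)a\}\beta=0$. The claim follows.
\end{proof}

\subsection{Definite surfaces}
\begin{Theorem}\label{thm:definite}
Theorem {\rm\ref{thm:main}} also holds for immersed surfaces without
complex points in $\mathbb{CH}^2$ and in $\mathbb{CP}^2$.
\end{Theorem}
\begin{proof}
Let $n=2$ and $k\in\{0,2\}$. Take an isothermal coordinate $z$, and put
$\partial_u=\partial_z$, $\partial_v=\partial_{\bar z}$. Write all matrices
in a basis $n_1,n_2,e_3$ of $\C^3$, where $n_1,n_2\in\C^2$ span the null
lines of $\partial_u,\partial_v$ and $(n_1,n_2)=1$. In this basis $j$ is an
imaginary multiple of $\di(1,-1)$. Both $h^{1/2}$ and its conjugate
preserve the two null lines. Hence the values of $F^{-1}\d F$ on
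$\partial_u,\partial_v$ have the shape \eqref{eq:UV}, except that all
entries are complex and $\bar x,\bar y$ are replaced by functions
$x^*,y^*$. The complexification of $\Lambda$ is given by \eqref{eq:Lambda}
and the formally conjugate formulas
\[
x^*\mapsto(c-i\gamma)x^*+\bar\delta x,\qquad
y^*\mapsto(c+i\gamma)y^*+\bar\delta y,
\]
where $\gamma$ is now imaginary.

The computations in Lemma \ref{lem:MC} and Proposition
\ref{prp:equations} are polynomial identities in the entries, their
derivatives and the parameters. So they persist when conjugates are
treated as independent variables. Put
\[
2iN=xy^*-x^*y,\qquad 2iD=\delta x^*y^*-\bar\delta xy.
\]
If $g_\phi$ is harmonic, we thus have $s_v-t_u=3N$, $b(s_v+t_u)=6D$ and
\begin{align*}
(2c-a)\mu y&=t(bx-2\delta x^*),&(2c-a)\mu y^*&=t(bx^*-2\bar\delta x),\\
(2c-a)\nu x&=s(by-2\delta y^*),&(2c-a)\nu x^*&=s(by^*-2\bar\delta y).
\end{align*}
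Eliminating $\mu$ and $\nu$ gives \eqref{eq:key1}, and \eqref{eq:key2}
holds as before. Hence $t_u=s_v=N=0$. Since
$N=f^*\Omega(\partial_u,\partial_v)$, the surface is Lagrangian. Since
$\dv\sigma=0$, Theorem \ref{thm:Lagn} shows that $\delta_\phi$ is real.
For $n=2$ and real $\delta_\phi$, the equations \eqref{eq:Lagn} are the
three conditions in Step 2 of the proof of Theorem \ref{thm:main}, and that
step applies unchanged.
\end{proof}

\subsection{The Lagrangian condition in higher dimensions}
In any dimension, two metrics suffice to detect the Lagrangian condition.

\begin{Theorem}\label{thm:two}
For an admissible immersion $f:M^n\to\CHn$ the following statements are
equivalent$:$
\begin{enumerate}
\item $f$ is minimal and Lagrangian.
\item $g_0$ is harmonic for all invariant metrics with $\delta\in\R$.
\item $g_0$ is harmonic for two distinct invariant metrics which differ
only in the parameter $b$.
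\end{enumerate}
\end{Theorem}
\begin{proof}
By Theorem \ref{thm:Lagn}, (1) implies (2), and (2) implies (3)
trivially. Assume (3). The difference of the two equations \eqref{eq:n1}
gives $\vartheta(\sigma^\sharp)=0$, so $\sigma=0$. Then the last column
$\f$ of $F$ satisfies $\langle\d\f,\f\rangle=0$, and differentiating this
shows that $f$ is Lagrangian. Finally $\beta=\sigma=0$, because $\phi=0$.
\end{proof}

For $n=2$ one metric is enough, by Theorems \ref{thm:main} and
\ref{thm:definite}. The following theorem shows that this is special to
surfaces. Timelike immersions correspond to $k=1$.

\begin{Theorem}\label{thm:counter}
Let $n\geq3$. In each of the following cases there is a homogeneous
admissible immersion $\R^n\to\CHn$ which is nowhere Lagrangian and whose
canonical Gauss map is harmonic$:$
\begin{enumerate}
\item $k\leq n-1$, for suitable invariant metrics arbitrarily close to the
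Killing metric.
\item $1\leq k\leq n-2$, for every invariant metric with $\delta\in\R$ and
$(a-2\delta)\rho>0$.
\item $1\leq k\leq n-2$ and $n\geq4$, for every invariant metric with
$\delta\in\R$ and $\rho=0$, in particular for the Killing metric.
\end{enumerate}
\end{Theorem}
\begin{proof}
As $k<n$, we may assume $\varepsilon_n=1$. Let $\Gamma\neq0$ be a real
skew-adjoint endomorphism of $\R^n$ with $\Gamma e_n=0$ which either is
small or has only real eigenvalues. Put
\[
P=\cosh\Gamma,\qquad Q=\sinh\Gamma,\qquad\Theta=P+iQ,\qquad\tau=\tr Q^2.
\]
The eigenvalues of $\Theta$ have positive real part, the transpose of
$\bar\Theta$ is $\Theta$, and $\Theta^2=\id+i\sinh2\Gamma\neq\id$. With the
null vector $\mathbf n=ie_n+e_{n+1}$ define $X_1,\dots,X_n\in\mathfrak g$ by
\[
X_lz=\langle z,\Theta e_l\rangle\mathbf n-\langle z,\mathbf n\rangle\Theta e_l
\quad(l<n),\qquad X_nz=i\langle z,\mathbf n\rangle\mathbf n.
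\]
Then $X_n$ commutes with all $X_l$, and
$[X_l,X_m]=2\Im\langle\Theta e_l,\Theta e_m\rangle X_n$ for $l,m<n$. So
these elements span a nilpotent Lie algebra. Let $M\cong\R^n$ be the
corresponding simply connected group, $F:M\to G$ the natural homomorphism
and $f=\pi(Fe_{n+1})$.

We regard the $X_l$ as left-invariant vector fields. The components of
$F^{-1}\d F(X_l)=X_l$ are $\vartheta_l=\Theta e_l$ for all $l$, and
\begin{gather*}
A_l=e_n(Qe_l)^\flat-(Qe_l)e_n^\flat,\qquad
S_l=e_n(Pe_l)^\flat+(Pe_l)e_n^\flat,\qquad\sigma_l=0\qquad(l<n),\\
A_n=0,\qquad S_n=e_ne_n^\flat-\tfrac1n\id,\qquad\sigma_n=\tfrac{n+1}n.
\end{gather*}
Since $\langle\vartheta_l,\vartheta_m\rangle=(\Theta^2e_l,e_m)$, the $X_l$
form an orthonormal frame and $h=\Theta^2$. Thus $f$ is admissible and
nowhere Lagrangian, $h^{1/2}=\Theta$, and $g_0=FK$.

Let $\delta$ be real, so that
$\tilde\vartheta_l=(c+\delta)Pe_l+i(c-\delta)Qe_l$. The group $M$ is
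unimodular, so the $X_l$ are divergence-free. Hence $\dv\sigma=0$,
$\dv^A\tilde\vartheta=\sum_l\varepsilon_lA_l\tilde\vartheta_l$ and
$\dv^AS=\sum_l\varepsilon_l[A_l,S_l]$. We have
\[
\sum_{l<n}\varepsilon_l(Pe_l,Pe_l)=n-1+\tau,\quad
\sum_{l<n}\varepsilon_l(Qe_l,Qe_l)=-\tau,\quad
\sum_{l<n}\varepsilon_l(Pe_l,Qe_l)=0.
\]
It follows that $\dv^AS=PQ-QP=0$. Moreover
$\sum_l\varepsilon_l\vartheta_l\vartheta_l^\flat=P^2+Q^2$ is real, so the
sums in \eqref{eq:n2} and \eqref{eq:n3} vanish. These two equations
therefore hold. The left-hand side of \eqref{eq:n1} is $ie_n$ times
\[
-(c-\delta)\tau+(c+\delta-a)(n-1+\tau)+2(c+\delta)
-\tfrac{n-1}na-\tfrac{n+1}nb.
\]
Consequently $g_0$ is harmonic if and only if
\begin{equation}\label{eq:Heis}
(a-2\delta)\,\tau=\frac{n+1}n\,\rho.
\end{equation}

For (1), take $\Gamma$ small, $a=c=1$, $\delta=0$ and
$b=1-\frac n{n+1}\tau$. In cases (2) and (3) the space
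$e_n^\perp\subset\R^n$ is indefinite. For (2), let $\Gamma$ generate a boost
of a Lorentzian plane in it, with eigenvalues $\pm\zeta$. Then
$\tau=2\sinh^2\zeta$ takes every positive value, so \eqref{eq:Heis} can be
solved. For (3), the space $e_n^\perp$ contains a null vector $w\neq0$ and
a non-null vector $w'$ orthogonal to it. Then
$\Gamma=w\,w'^\flat-w'w^\flat$ is non-zero and nilpotent, so $\tau=0$ and
\eqref{eq:Heis} holds.
\end{proof}

\end{document}
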